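# Unequal Error Protection with Limited Feedback: From Forney's Exponent to Burnashev's

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variable length codes are studied on discrete memoryless channels with positive transition probabilities, when the receiver may return only $R_f$ nats per channel use, in any form and in any number of rounds. Near capacity, the best error exponent is determined as a function of $R_f$, up to a term quadratic in the gap to capacity. The answer is a single-letter formula that runs from Forney's decision feedback exponent to Burnashev's exponent. On the binary symmetric channel it is $\min\{C-R+R_f,\,(1-R/C)D_{\max}\}$. The formula holds for all $R_f$ when the red-alert exponent of the channel is at least its capacity, as it is for every binary-input channel. On every other channel it holds for an initial range of $R_f$. For the first class we also find the exponent region of bit-wise unequal error protection, and the least feedback rate that attains Burnashev's exponent, both to first order near capacity. At low rates this least feedback rate is found exactly for all channels.

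## I. Introduction

The classical theory of variable length coding offers two models of feedback. In one, the receiver says only whether it is ready to decode, and Forney's scheme [2] gives an error exponent that behaves like $C-R$ as the rate $R$ approaches the capacity $C$. In the other, the transmitter sees every channel output, and the best exponent is Burnashev's $(1-R/C)D_{\max}$ [3]. On a binary symmetric channel (BSC) with crossover probability $0.1$, the second is about $4.8$ times the first near capacity.

For unequal error protection (UEP), Borade, Nakiboğlu and Zheng [1] found a sharper contrast. At capacity, no bit has a positive exponent without feedback. With perfect feedback, special bits of rate $r$ have the exponent $(1-r/C)\tilde C$, where $\tilde C$ is the *red-alert exponent* of the channel.

Most systems lie between the two models, because the reverse link has a cost too. For example,

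- A cellular or satellite return link is shared by many users, so the designer must decide how long an acknowledgement should be.
- In two-way communication, feedback displaces data travelling in the other direction.
- A transmitter can correct a wrongly decoded header only if something about that header comes back.

These examples raise one question: how much reliability does a given amount of feedback buy? We charge the receiver for the entropy of what it returns, $R_f$ nats per channel use, and do not otherwise restrict its feedback. It may send hashes, lists or descriptions of the noise, at times of its choosing. As in [1], we concentrate on rates close to capacity.

The main result is that, with $\delta=1-R/C$, the best exponent is

$$\max_P\ \min\big\{R_f+\delta I(P),\ \delta\bar D(P)\big\}+O(\delta^2).$$

Here $P$ is an input distribution, $I(P)$ is its mutual information, and $\bar D(P)$ is the average divergence from an input letter to the letter farthest from it. This expression is an upper bound on every channel. It is attained for all $R_f$ if $\tilde C\ge C$, and for $R_f\le\delta\tilde C$ in general. Thus the red-alert exponent, which was introduced for UEP, also enters a problem in which all bits matter equally.

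Section II gives the model. Section III states a non-asymptotic converse that depends on the amount of feedback (Theorem 1). Section IV treats special bits (Theorem 2), special and ordinary bits together (Theorem 3), and the whole message (Theorem 4). Section V asks how much feedback Burnashev's exponent needs (Theorem 5), and Section VI lists what remains open. The strategies are described next to the theorems, and the proofs are in Sections VII–IX.

### A. Previous Work and Contribution

Yamamoto and Itoh [4] attain Burnashev's exponent with a data phase followed by a confirmation phase. Their scheme needs only the tentative decision to be returned, so $R_f=R$ suffices. Draper, Ramchandran, Rimoldi, Sahai and Tse [5] asked how little feedback is enough, and reduced it by returning a hash designed jointly with the code. Theirs is the earlier work closest to our question.

For fixed length codes on the Gaussian channel, Mirghaderi, Goldsmith and Weissman [6] showed that feedback at a rate $R_f<R$ adds at least $R_f$ to the exponent. They also gave an upper bound, which does not meet the lower one.

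The converses of [3] and [9] allow unlimited feedback, so they cannot depend on $R_f$. The same is true of the second-order theory developed in [13], [14] and recently completed by Yavas [15], and of the extension of [1] to all rates in [8]. At the decision feedback end, Viterbi [10] gave converses for very noisy channels, while [11] and [12] show tightness for random code ensembles. We know of no published converse that determines the dependence on $R_f$ for a general discrete memoryless channel.

Our contribution is this dependence. It rests on the converse of Theorem 1 and on an interactive scheme in which one stream of feedback both repeats the latest data and checks the earlier data.

Several ingredients are borrowed. The alert codeword is due to Kudryashov [7] and was proved optimal in [1]. Hashing and confirmation come from [4], [5]. The split of the converse into two phases follows [3], [9]. One step of Theorem 1 is a sequential form of Finner's inequality [16]. The low rate argument is a Plotkin bound on messages that share their feedback, in the spirit of [6].

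## II. Channel Model and Notation

### A. DMCs and Codes with Limited Feedback

The discrete memoryless channel (DMC) $W$ has finite alphabets $\mathcal X,\mathcal Y$ and rows $W_x=W(\cdot|x)$. Throughout,

$$\lambda=\min_{x,y}W(y|x)>0\qquad\text{and}\qquad C>0 .$$

Let $P^*$ be a capacity achieving input distribution and $Q^*$ its output distribution, so that $D(W_x\|Q^*)\le C$ for all $x$ [19, Thm. 4.5.1]. Define

$$\tilde C=\max_x D(Q^*\|W_x),\qquad D_x=\max_{x'}D(W_x\|W_{x'}),$$

$$D_{\max}=\max_x D_x,\qquad \bar D(P)=\sum_xP(x)D_x .$$

A maximizer in the definition of $D_x$ is denoted by $\bar x$ and called the *opposite* of $x$. The opposite of a word is taken letter by letter. We write $u^+=\max\{u,0\}$ and $u^-=(-u)^+$.

The message $M$ is uniform on a finite set $\mathcal M$. After observing $Y_t$, the receiver returns a symbol $F_t$ from a countable set, as a function of $Y^t$. The input $X_t$ is a function of $(M,F^{t-1})$. The receiver decodes at a stopping time $\tau\ge1$ of the outputs. The *transcript* is $F=(\tau,F_1,\dots,F_{\tau-1})$, and we write

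$$k=\ln|\mathcal M|,\qquad \ell=\mathbb E[\tau]<\infty,\qquad b=H(F).$$

Any prefix-free description of the feedback has expected length at least $b$. Our schemes use fixed length feedback words, so the results also hold if transmitted nats are counted instead. With decision feedback, $F$ is a function of $\tau$ and $b\le1+\ln\ell$.

### B. Different Kinds of Errors

The message is a pair $M=(M_1,M_2)$ in $\mathcal M_1\times\mathcal M_2$, where $M_1$ holds the special bits. The set $\mathcal M_2$ may be a single point. Put

$$k_1=\ln|\mathcal M_1|,\qquad P_e=\Pr[\hat M\ne M],\qquad P_{e,1}=\Pr[\hat M_1\ne M_1].$$

### C. Reliable Code Sequences

Let $0<r\le R\le C$. An *$(R,r,R_f)$ sequence* is a sequence of codes with $\ell\to\infty$, $P_e\to0$ and

$$\liminf k/\ell\ge R,\qquad \liminf k_1/\ell\ge r,\qquad \limsup b/\ell\le R_f .$$

Its exponents are

$$E=\liminf\frac{-\ln P_e}{\ell},\qquad E_1=\liminf\frac{-\ln P_{e,1}}{\ell}.$$

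We use the abbreviations

$$\delta=1-\frac RC,\qquad s=C-R+R_f,\qquad s_0=\lambda\min\Big\{\frac{r^2}{24},\frac r4\Big\}.$$

## III. A Converse That Counts Feedback

**Definition 1.** A *reference* is a sequence of output distributions $Q_t$, each a mixture of rows of $W$ and each determined by $F^{t-1}$. The *unused information* of a code with respect to a reference is

$$\Gamma=\mathbb E\Big[\sum_{t\le\tau}D(W_{X_t}\|Q_t)\Big]-I(M;Y^\tau).$$

For $Q_t=Q^*$ we have $\Gamma\le C\ell-I(M;Y^\tau)$.

**Theorem 1.** *If $0<\kappa\le\lambda k_1/2$ and $P_{e,1}\le e^{-\kappa}$, then for every reference*

$$\kappa\ \le\ \Gamma+b+\frac{6\kappa^2\ell}{\lambda k_1^2}+2\sqrt\ell\,\ln\frac2\lambda+7 .$$

When $k_1$ is proportional to $\ell$ and $\sqrt\ell\ll\kappa\ll\ell$, the last three terms are negligible. Each nat of reliability then costs a nat of unused information or a nat of feedback.

**Intuitive interpretation:** Erase a small random fraction of the outputs. The true special message no longer stands out, so its rivals must carry a normal share of the likelihood. Feedback can steer the rivals away from the output, but a transcript of entropy $b$ lowers their share by only about $e^{-b}$. Writing $W$ as a mixture of a cleaner channel and pure noise carries this conclusion back to the unerased output, at a cost quadratic in the erased fraction.

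## IV. UEP near Capacity with Limited Feedback

### A. Many special bits

**Definition 2.** $E_{\rm bits}(R,r,R_f)$ is the supremum of $E_1$ over all $(R,r,R_f)$ sequences.

**Theorem 2.** *On every channel,*

$$E_{\rm bits}(R,r,R_f)\ge C-R+\min\{R_f,\ (1-r/C)\tilde C\}.$$

*If $s<s_0$, then*

$$E_{\rm bits}(R,r,R_f)\le s+\frac{24s^2}{\lambda r^2}.$$

For fixed $r<C$ and small $s$, the exponent is therefore $C-R+R_f+O(s^2)$. At capacity, a first small amount of feedback buys protection for the special bits one nat for one nat.

**Optimal strategy:** The special bits are sent first, and the receiver returns a hash of its decision. If the hash is right, the transmitter sends the ordinary bits together with parity checks on the special ones. If it is wrong, the transmitter sends the alert codeword, and the block is repeated.

### B. Special and ordinary bits together

**Definition 3.** $\mathcal E(R,r,R_f)$ is the closure of the set of pairs $0\le e\le e_1$ for which some $(R,r,R_f)$ sequence has $E_1\ge e_1$ and $E\ge e$. For $\varphi\ge0$, let $\mathcal E^*(\varphi)$ be the set of pairs $0\le e\le e_1$ such that, for some input distribution $P$,

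$$e_1\le\varphi+\delta I(P),\qquad e\le\delta\bar D(P).$$

**Theorem 3.** *Let $\rho=\min\{1,\tilde C/C\}$. If $R_f\le R-r$, then*

$$\mathcal E^*(\rho R_f)\subseteq\mathcal E(R,r,R_f).$$

*If $s<s_0$, then*

$$\mathcal E(R,r,R_f)\subseteq\mathcal E^*\Big(R_f+\frac{24s^2}{\lambda r^2}\Big).$$

When $\tilde C\ge C$, the two bounds agree up to $O(s^2)$. The Appendix shows that $\tilde C\ge C$ on every channel with binary input or binary output.

**Optimal strategy:** The message is split into a long *head*, which contains the special bits, and several short *window* blocks. After each window block the receiver returns that block in full, scrambled by a hash of the head. Once the transmitter sees a discrepancy, it sends alerts for the rest of the window.

A confirmation phase follows. Its word has composition $P$ and depends on the head alone. The transmitter sends this word if it has seen no discrepancy, and the opposite word otherwise.

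**Intuitive interpretation:** The confirmation phase has two jobs that seem to conflict. To act as a parity check, its word must depend on the message. To be rejected as firmly as possible, its word must be known to a transmitter whose message was decoded wrongly. The window reconciles the two.

- If only the window is wrong, the transmitter notices with certainty and knows which word the receiver expects. This gives $\delta\bar D(P)$.
- If the head is wrong, every window block requires a hash collision or a missed alert. The confirmation word then acts as a parity check. This gives $\rho R_f+\delta I(P)$.

### C. All bits equally important

**Definition 4.** $E(R,R_f)$ is the supremum of $E$ over all sequences of rate $R$ and feedback rate $R_f$. Put

$$E^*(R,R_f)=\max_P\min\{R_f+\delta I(P),\ \delta\bar D(P)\}.$$

**Theorem 4.** *Let $\delta D_{\max}\le\lambda R/2$. On every channel and for every $R_f\ge0$,*

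$$E(R,R_f)\le E^*(R,R_f)+\frac{6D_{\max}^2}{\lambda R^2}\,\delta^2 .$$

*If $\tilde C\ge C$ or $R_f\le\delta\tilde C$, then also $E(R,R_f)\ge E^*(R,R_f)$.*

Since $\bar D(P^*)\ge C+\tilde C$, we have $E^*=C-R+R_f$ for $R_f\le\delta\tilde C$. The curve thus starts at the leading term of Forney's exponent and rises with slope one. It is concave in $R_f$, and it levels off at Burnashev's exponent $\delta D_{\max}$. On the BSC, $\bar D(P)=D_{\max}$ for every $P$, and so

$$E(R,R_f)=\min\{C-R+R_f,\ \delta D_{\max}\}+O(\delta^2).$$

Theorem 3 shows what the corner of this curve means for UEP on the BSC. Before the corner, special bits can get nothing, to first order, that all bits cannot get together. After it, further feedback helps only the special bits.

## V. Reaching Burnashev's Exponent

**Definition 5.** For $0<R<C$, let

$$R_f^*(R)=\inf\{R_f:E(R,R_f)=\delta D_{\max}\}.$$

Let $I_0$ be the largest $I(P)$ among distributions $P$ supported on $\{x:D_x=D_{\max}\}$.

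**Theorem 5.**

*(a) On every channel, $R_f^*(R)=R$ whenever*

$$\frac RC D_{\max}+\sqrt{8R}\,\ln\frac1\lambda<\frac{D_{\max}}{|\mathcal X|}.$$

*(b) If $\tilde C\ge C$ or $I_0=0$, then as $R\to C$,*

$$R_f^*(R)=\delta\,(D_{\max}-I_0)+O(\delta^2).$$

At low rates, then, no scheme can use less feedback than the one that returns the whole decision. Near capacity, a plain hash of rate $\delta D_{\max}$ is optimal to first order when a single letter attains $D_{\max}$. On the BSC, $I_0=C$ and the window does better. For crossover probability $0.1$, it needs about $3.78\,(C-R)$ where the plain hash needs $4.78\,(C-R)$.

## VI. Future Directions

We have not determined the first-order trade-off when $\tilde C<C$ and $\delta\tilde C<R_f<\delta D_{\max}$. There an alert is worth less than the feedback spent on a window block, and we suspect that $E^*$ is not always attainable.

The coefficient of $\delta^2$ is open, and so is $R_f^*(R)$ at intermediate rates. Our scheme approaches the optimum as its number of rounds grows, and we have not shown that many rounds are necessary.

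Positivity of $W$ cannot simply be dropped. On the erasure channel, decision feedback already gives zero error at all rates below capacity.

## VII. A Converse That Counts Feedback: Proof

Let $x_t(m)$ be the input that message $m$ would produce at time $t$ under the actual feedback $F^{t-1}$. Define

$$L(m)=\prod_{t\le\tau}\frac{W(Y_t|x_t(m))}{Q_t(Y_t)},$$

$$A=e^{-k}\sum_{m:\,m_1=M_1}L(m),\qquad G=e^{-k}\sum_{m:\,m_1\ne M_1}L(m),\qquad T=A+G.$$

Then $\Lambda=\ln(A/G)$ is the posterior log-odds of the true special message.

The weights $\mathbb Q(y^\tau)=\prod_{t\le\tau}Q_t(y_t)$ sum to at most one over the stopped output sequences, and $T=\Pr(Y^\tau)/\mathbb Q(Y^\tau)$. Hence $\mathbb E[1/T]\le1$. Wald's identity gives $\mathbb E[\ln T]=\Gamma$. It follows that $\Gamma\ge0$ and

$$\mathbb E[(\ln A)^+]\le\mathbb E[(\ln T)^+]\le\Gamma+1.\tag{1}$$

**Lemma 1.** *For $\kappa\ge0$,*

$$\mathbb E\big[\kappa-\min\{\Lambda^+,\kappa\}\big]\le2e^\kappa P_{e,1}.$$

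**Proof:** Given $Y^\tau$, let $\epsilon\in(0,1)$ be the conditional probability that $\hat M_1\ne M_1$. When the decision is correct, $\Lambda=\ln\frac{1-\epsilon}{\epsilon}$. Using $u^+\le e^u$, the conditional expectation is at most

$$\epsilon\kappa+(1-\epsilon)\Big(\kappa-\ln\frac{1-\epsilon}\epsilon\Big)^+\le2e^\kappa\epsilon .$$

Averaging over $Y^\tau$ proves the lemma. ∎

### A. Proof of Theorem 1

*Step 1: Splitting the channel.* Put $\eta=\kappa/k_1$, so that $\eta\le\lambda/2\le1/4$. Define

$$V_t(y|x)=\frac{W(y|x)-\eta Q_t(y)}{1-\eta},\qquad v_t(x,y)=\frac{V_t(y|x)}{Q_t(y)} .$$

Then $V_t$ is a channel with entries at least $\lambda/(2(1-\eta))$, and $\lambda/2\le v_t\le1/\lambda$. Since $W-V_t=\eta(Q_t-W)/(1-\eta)$, bounding divergence by $\chi^2$ gives

$$D(W_x\|V_t(\cdot|x))\le\frac{4\eta^2}{\lambda(1-\eta)}\le\frac{6\eta^2}\lambda.\tag{2}$$

Let $S$ contain each positive integer independently with probability $\eta$, independently of everything else. Write $\mathbb E_S$ for the average over $S$ alone. Set

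$$L_S(m)=\prod_{t\le\tau,\ t\notin S}v_t(x_t(m),Y_t),$$

and form $A_S,G_S,T_S$ from $L_S$ as $A,G,T$ were formed from $L$. Since $(1-\eta)v_t+\eta=W/Q_t$, we have $\mathbb E_S[L_S(m)]=L(m)$. Therefore

$$G=\mathbb E_S[G_S].\tag{3}$$

*Step 2: The total likelihood is not small.* Let $\xi=\mathbb E_S[(\ln T_S)^-]$. We claim that

$$\mathbb E[\xi]\le b+6\eta^2\ell/\lambda+\ln2.\tag{4}$$

Let $\mathbb P$ be the true law of $(M,F,Y^\tau)$, and $p$ the law of $F$. Define a second law $\tilde{\mathbb P}$ as follows. Draw $F$ from $p$, independently of $M$. This fixes the length, the codebook and the reference. Then draw each $Y_t$ from $V_t(\cdot|x_t(M))$, whether or not the result is consistent with $F$. By Wald's identity and (2),

$$D(\mathbb P\|\tilde{\mathbb P})=\mathbb E\Big[\ln\frac1{p(F)}+\sum_{t\le\tau}\ln\frac{W(Y_t|X_t)}{V_t(Y_t|X_t)}\Big]\le b+\frac{6\eta^2\ell}\lambda .$$

Fix $S$. Under $\tilde{\mathbb P}$, given $F$, the outputs outside $S$ have density $T_S$ with respect to $\prod_{t\le\tau,\,t\notin S}Q_t$. Hence $\tilde{\mathbb E}[1/T_S]=1$, and so $\tilde{\mathbb E}[e^{(\ln T_S)^-}]\le2$. Apply the variational inequality

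$$\mathbb E[g]\le D(\mathbb P\|\tilde{\mathbb P})+\ln\tilde{\mathbb E}[e^g]$$

to $g=(\ln T_S)^-$, and average over $S$. This gives (4).

*Step 3: The share of the true special message is small.* Let $\alpha=\mathbb E_S[\ln A_S]$. We claim that there is a random variable $\zeta\ge0$ with $\mathbb E[\zeta]\le1$ and

$$\alpha\le(\ln A)^++\zeta-\kappa.\tag{5}$$

Fix $M_1$. The quantity $\phi=e^{k_1}A$ is the density of $Y^\tau$ given $M_1$, with respect to $\mathbb Q$. Let $\phi_{S,t}$ be $e^{k_1}A_S$ with the products truncated at time $t\le\tau$, and let

$$\hat\phi_t=\exp\Big(\frac{\mathbb E_S[\ln\phi_{S,t}]}{1-\eta}\Big),\qquad\hat\phi_0=1 .$$

The ratio $\phi_{S,t}/\phi_{S,t-1}$ equals $1$ if $t\in S$. Otherwise it equals $u_{S,t}(Y_t)$, where $u_{S,t}$ is a mixture of the functions $v_t(x,\cdot)$. The weights of this mixture depend only on $Y^{t-1}$ and $S\cap[1,t-1]$. By Jensen's inequality,

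$$\hat\phi_t/\hat\phi_{t-1}=\exp\big(\mathbb E_S[\ln u_{S,t}(Y_t)]\big)\le\mathbb E_S[u_{S,t}(Y_t)] .$$

The right side has mean one when $Y_t\sim Q_t$. So $\hat\phi_t$ is a nonnegative supermartingale under the reference, and optional stopping gives

$$\mathbb E[\hat\phi_\tau/\phi]=\mathbb E\Big[\sum_{y^\tau}\mathbb Q(y^\tau)\hat\phi_\tau(y^\tau)\Big]\le1 ,$$

where the outer mean on the right is over $M_1$. Put $\zeta=(\ln(\hat\phi_\tau/\phi))^+$, so that $\mathbb E[\zeta]\le1$. Then

$$\alpha+k_1=(1-\eta)\ln\hat\phi_\tau\le(1-\eta)(\ln A+k_1+\zeta).$$

Since $\eta k_1=\kappa$, this implies (5).

*Step 4: The rivals carry the rest.* Fix $(M,Y^\tau)$ and let $d=\sqrt\tau\ln(2/\lambda)$. Adding or removing one element of $S$ changes $\ln A_S$ and $\ln T_S$ by at most $\ln(2/\lambda)$. By the Efron–Stein inequality [18], each has variance at most $d^2/4$ over $S$. By Chebyshev's inequality, with probability at least $1/2$ over $S$, both

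$$A_S\le e^{\alpha+d}\qquad\text{and}\qquad T_S\ge e^{-\xi-d}.$$

Suppose first that $\alpha+\xi+2d+\ln2\le0$. For these $S$ we then have $G_S\ge\frac12e^{-\xi-d}$. By (3), $G\ge\frac14e^{-\xi-d}$, and so

$$\Lambda\le\ln A+\xi+d+\ln4 .$$

In the opposite case, (5) gives

$$\kappa\le(\ln A)^++\zeta+\xi+2d+\ln2 .$$

In both cases,

$$\min\{\Lambda^+,\kappa\}\le(\ln A)^++\xi+\zeta+2d+\ln4 .$$

Take expectations. By Lemma 1, the left side has mean at least $\kappa-2$. Bound the right side using (1), (4), $\mathbb E[\zeta]\le1$ and $\mathbb E[\sqrt\tau]\le\sqrt\ell$. The constants add up to $4+\ln8<7$. ∎

## VIII. UEP near Capacity with Limited Feedback: Proofs

### A. Converse parts of Theorems 2, 3 and 4

**Lemma 2.** *For every $(R,r,R_f)$ sequence there is an input distribution $P$ such that $E\le\delta\bar D(P)$ and*

$$u-\frac{6u^2}{\lambda r^2}\le R_f+\delta I(P)\qquad\text{for all }0\le u\le\min\{E_1,\lambda r/2\}.\tag{6}$$

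**Proof:** Taking $Q_t=Q^*$ in $\Gamma\ge0$ gives $I(M;Y^\tau)\le C\ell$, and the same argument applies to any earlier stopping time. Fano's inequality then gives $k=O(\ell)$ and $H(M|Y^\tau)=o(\ell)$.

Let $\pi_t$ be the posterior of $M$ given $Y^t$. Let $\sigma$ be the first time at which $\max_m\pi_t(m)\ge1-1/\ell$, or $\tau$ if that comes earlier. For large $\ell$ we have $\sigma\ge1$. Put $\nu=\mathbb E[\tau-\sigma]$, and let

$$\bar P(x)=\frac1\nu\,\mathbb E\Big[\sum_{\sigma<t\le\tau}\mathbf 1\{X_t=x\}\Big],$$

with $\bar P$ arbitrary if $\nu=0$.

*Length of the second phase.* The most likely message at time $\sigma$ is wrong with probability at most $1/\ell+P_e$. By Fano's inequality,

$$C\,\mathbb E[\sigma]\ge I(M;Y^\sigma)\ge k-o(\ell).$$

Hence $\nu\le\delta\ell+o(\ell)$. Pass to a subsequence on which $\nu/\ell\to\theta\delta$ with $\theta\in[0,1]$, and $\bar P\to P'$. Set

$$P=\theta P'+(1-\theta)P^* .$$

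*The whole message.* Let $\Psi_t=\ln\frac{\pi_t(M)}{1-\pi_t(M)}$. Its increment at time $t$ is $\ln(W(Y_t|X_t)/\bar W_t(Y_t))$, where $\bar W_t$ is a mixture of rows determined by $(M,Y^{t-1})$. The increment is at most $\ln(1/\lambda)$ in absolute value. By convexity of divergence, its conditional mean is at most $D_{X_t}$. The definition of $\sigma$ gives $\Psi_\sigma\le\ln(\ell/\lambda)$. Therefore

$$\mathbb E[\Psi_\tau]\le\ln(\ell/\lambda)+\nu\bar D(\bar P).$$

Apply Lemma 1 to the whole message, with $\kappa=\ln(1/P_e)$. Since $\Psi_\tau^-\le-\ln\pi_\tau(M)$,

$$\mathbb E[\Psi_\tau]\ge\ln(1/P_e)-2-H(M|Y^\tau).$$

Together these give $E\le\theta\delta\bar D(P')\le\delta\bar D(P)$.

*The special bits.* Append to $F_t$ the indicator of $\{\sigma\le t\}$, which the transmitter ignores. This raises $b$ by at most $H(\sigma)\le1+\ln\ell$. We may now use the reference

$$Q_t=Q^*\ \text{ for }t\le\sigma,\qquad Q_t=\sum_x\bar P(x)W_x\ \text{ for }t>\sigma .$$

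For this reference,

$$\Gamma\le C(\ell-\nu)+\nu I(\bar P)-k+o(\ell).$$

By concavity of $I$,

$$\limsup\Gamma/\ell\le\delta\big[(1-\theta)C+\theta I(P')\big]\le\delta I(P).$$

For $0<u<\min\{E_1,\lambda r/2\}$, Theorem 1 applies with $\kappa=u\ell$ once $\ell$ is large. Dividing by $\ell$ gives (6). The end points follow by continuity. ∎

*Theorems 2 and 3.* The right side of (6) is at most $s$. If $0<s<s_0$, then $u=2s$ is below $\lambda r/2$ and violates the inequality in (6). Hence $E_1<2s$. If $s=0$, small values of $u$ show that $E_1=0$. In either case we may take $u=E_1$, which gives

$$E_1\le R_f+\delta I(P)+\frac{24s^2}{\lambda r^2},\qquad E\le\delta\bar D(P).$$

These inequalities prove both converses.

*Theorem 4.* Take $M_1=M$ and $r=R$. Lemma 2 gives $E\le\delta\bar D(P)\le\delta D_{\max}\le\lambda R/2$. So $u=E$ is allowed in (6), and

$$E\le R_f+\delta I(P)+\frac{6D_{\max}^2}{\lambda R^2}\,\delta^2,\qquad E\le\delta\bar D(P).\tag{7}$$

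This is the claimed upper bound. ∎

### B. Building blocks for achievability

Block lengths are rounded to integers, and phases of length zero are omitted.

*Alert codes.* By [1, Theorem 2] and expurgation, there are codes of length $m$ with one alert message and $e^{m(C-o(1))}\le e^{mC}$ ordinary messages, with two properties. The maximal error probability of the ordinary messages is $o(1)$. The alert is decoded as an ordinary message with probability at most $e^{-m(\tilde C-o(1))}$.

*Confirmation tests.* Let the types $P_m$ converge to $P$. For a word $c$ of type $P_m$, let $\mathcal D(c)$ be the set of outputs whose joint type with $c$ is within $m^{-1/4}$ of $P_m(x)W(y|x)$ in every entry. The method of types [17] gives the following facts.

1. If $c$ is sent, the output is in $\mathcal D(c)$ with probability $1-o(1)$.
2. If the opposite word $\bar c$ is sent, this probability is at most $e^{-m(\bar D(P)-o(1))}$.
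3. If $c$ is uniform on its type class, any fixed output is in $\mathcal D(c)$ with probability at most $e^{-m(I(P)-o(1))}$.

*Repetition.* Each scheme below has length $n$ and ends by accepting or erasing. After an erasure, which takes one bit to announce, the block is repeated.

The schemes use random functions. For every realization of these functions and every message, the block is accepted and correct with probability $1-o(1)$, uniformly. Consequently the repeated code has $P_e\to0$ and $\ell=n(1+o(1))$. Its error probabilities and its feedback exceed those of one block by a factor $1+o(1)$, apart from the announcing bit.

In each scheme only one error bound is an average over the random functions. We fix a realization that meets this bound.

### C. Achievability part of Theorem 2

Let $h$ and $g$ be independent uniformly random functions on $\mathcal M_1$. Their ranges have $\lceil e^{nR_f}\rceil$ and $e^{n(C-R-o(1))}$ elements, respectively.

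Send $M_1$ with a capacity achieving code of length $nr/C$. The receiver returns $h(\hat M_1)$. The remaining $n(1-r/C)$ channel uses carry an alert code. The transmitter sends $(M_2,g(M_1))$ if $h(\hat M_1)=h(M_1)$, and the alert otherwise. The receiver accepts if it decodes an ordinary message whose second part is $g(\hat M_1)$.

Suppose $\hat M_1\ne M_1$. An ordinary message is then decoded with probability at most

$$e^{-nR_f}+e^{-n((1-r/C)\tilde C-o(1))}.$$

The value $g(\hat M_1)$ is uniform and independent of that message, so it matches with probability $e^{-n(C-R-o(1))}$. Multiplying the two bounds proves the claim. ∎

### D. Achievability part of Theorem 3

Fix $P$ and an integer $J\ge2$. Put

$$\Theta=\max\{C,\tilde C\},\qquad w=R_f/\Theta,\qquad m=nw/J,\qquad B=\lceil e^{m\Theta}\rceil .$$

The message is $(N_0,N_1,\dots,N_J)$, and the block has three parts.

- The head $N_0$ is sent with a capacity achieving code of length $n(R/C-w)$. Since $wC\le R_f\le R-r$, the head can contain $M_1$.
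- Each $N_j$ with $j\ge1$ is an ordinary message of an alert code of length $m$. We regard it as an element of $\mathbb Z_B$.
- The confirmation phase has length $n\delta$.

For every value $a$ of the head, independently draw $h_1(a),\dots,h_J(a)$ uniformly from $\mathbb Z_B$. Also draw a word $c(a)$ of length $n\delta$ uniformly from a type class approximating $P$.

After window block $j$, the receiver returns $\hat N_j+h_j(\hat N_0)$, or $0$ if it decoded an alert. *Check $j$ passes* if the returned value equals $N_j+h_j(N_0)$. The transmitter sends $N_j$ in block $j$ if all earlier checks passed, and the alert otherwise.

In the confirmation phase, the transmitter sends $c(N_0)$ if all $J$ checks passed, and the opposite word otherwise. The receiver accepts if it has decoded no alert and the confirmation output lies in $\mathcal D(c(\hat N_0))$. The rate tends to $R$, and the feedback is $J\ln B=nR_f+O(1)$ nats.

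*Right head, wrong window.* Suppose $\hat N_0=N_0$, no alert is decoded, and $\hat N_j\ne N_j$ for some $j$. Then check $j$ fails with certainty, so the opposite of $c(\hat N_0)$ is sent. By fact 2, the block is accepted with probability at most $e^{-n(\delta\bar D(P)-o(1))}$. This holds for every realization of the random functions.

*Wrong head.* Condition on the message, on a value $\hat N_0\ne N_0$, and on the random functions at $N_0$. The variables $h_j(\hat N_0)$ and $c(\hat N_0)$ remain independent and uniform.

Given the past through an ordinary decision in block $j<J$, check $j$ passes with probability $1/B\le e^{-m\tilde C}$. If it fails, block $j+1$ carries the alert. So block $j+1$ is decoded as ordinary with conditional probability at most

$$1/B+e^{-m(\tilde C-o(1))}=e^{-m(\tilde C-o(1))}.$$

This applies to $J-1$ blocks. Moreover, the confirmation output is independent of $c(\hat N_0)$, so fact 3 applies. The probability of acceptance is therefore at most

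$$\exp\Big(-n\big[(1-1/J)\,w\tilde C+\delta I(P)-o(1)\big]\Big).$$

An error in $M_1$ requires a wrong head, and $w\tilde C=\rho R_f$. With $e_J=(1-1/J)\rho R_f+\delta I(P)$, we obtain

$$E_1\ge e_J,\qquad E\ge\min\{e_J,\ \delta\bar D(P)\}.$$

Letting $J\to\infty$ proves the inclusion. ∎

### E. Achievability part of Theorem 4

If $R_f\le\delta\tilde C$, the scheme of Section VIII-C with $r=R$ gives $E\ge C-R+R_f\ge E^*$.

Now let $\tilde C\ge C$. Since $E^*$ is constant for $R_f\ge\delta D_{\max}$, we may assume $R_f\le\delta D_{\max}<R$. The scheme of Section VIII-D, with $r=R-R_f$ and $\rho=1$, gives $E(R,R_f)\ge E^*(R,R_f)$. ∎

## IX. Reaching Burnashev's Exponent: Proofs

### A. Achievability part of Theorem 5

Use the Yamamoto–Itoh scheme with a hash [4], [5]. Send $M$ in $nR/C$ channel uses, and return a hash of the decision. Let $c$ be $n\delta$ repetitions of a letter with $D_x=D_{\max}$. Send $c$ if the hash is right and $\bar c$ otherwise, and accept on $\mathcal D(c)$.

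An error needs a hash collision or a missed rejection. So a random hash of rate $\delta D_{\max}$ attains the exponent $\delta D_{\max}$. Returning the decision itself also attains it. Hence

$$R_f^*(R)\le\min\{R,\ \delta D_{\max}\}.$$

This gives the upper bound in (a), and in (b) when $I_0=0$. When $\tilde C\ge C$, use Theorem 4 with a distribution $P$ that attains $I_0$ and with $R_f=\delta(D_{\max}-I_0)$.

### B. Converse part of Theorem 5

Suppose $E(R,R_f)=\delta D_{\max}$. By a diagonal argument, a single sequence of codes attains this exponent. Take $M_1=M$.

*Part (b).* In (7) we must have $\bar D(P)=D_{\max}$, so $I(P)\le I_0$. Therefore $R_f\ge\delta(D_{\max}-I_0)-O(\delta^2)$.

*Part (a).* Suppose that $R_f<R$. Lemma 2, applied along subsequences, forces $k/\ell\to R$. Keep $\sigma$ and $\Psi_t$ from its proof. Let $L_t$ and $T_t$ denote $L$ and $T$ truncated at time $t$, with the reference $Q^*$. We write $o_P$ and $O_P$ for orders in probability.

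First we show that $\tau/\ell\to1$ in probability. A martingale with bounded increments, started at zero and stopped no later than $\tau$, is $O_P(\sqrt\ell)$. Hence

$$\ln L_\sigma(M)\le C\sigma+O_P(\sqrt\ell),\qquad \Psi_\tau\le\Psi_\sigma+D_{\max}(\tau-\sigma)+O_P(\sqrt\ell).$$

The posterior $\pi_\sigma(M)=e^{-k}L_\sigma(M)/T_\sigma$ tends to one in probability, and $\mathbb E[1/T_\sigma]\le1$. So the first bound gives $\sigma\ge(R/C)\ell-o_P(\ell)$. By Lemma 1,

$$\Psi_\tau\ge\delta D_{\max}\ell-o_P(\ell).\tag{8}$$

Since $\Psi_\sigma\le\ln(\ell/\lambda)$, the second bound gives $\tau-\sigma\ge\delta\ell-o_P(\ell)$. Thus $\tau\ge\ell-o_P(\ell)$. As $\mathbb E[\tau]=\ell$, the claim follows.

Next we find a rival message. Given $F$, draw $M'$ from the conditional law of $M$, independently of $(M,Y^\tau)$. By Markov's inequality, the event

$$\mathcal F=\Big\{\ln\frac1{p(F)}\le\frac{R+R_f}{2}\,\ell\Big\}$$

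has probability bounded away from zero. On $\mathcal F$,

$$\Pr[M'=M\mid F]\le e^{-k}/p(F)\to0 .$$

For a message $m$, let

$$\Sigma(m)=\sum_{t\le\tau}D(W_{X_t}\|W_{x_t(m)}).$$

Given $F$, the letters $X_t$ and $x_t(M')$ are independent and identically distributed. They coincide with probability at least $1/|\mathcal X|$. Hence

$$\mathbb E[\Sigma(M')\mid F]\le D_0\tau,\qquad D_0=(1-1/|\mathcal X|)D_{\max}.$$

So for any fixed $\gamma>0$, the event $\Sigma(M')\le(1+\gamma)D_0\tau$ has probability at least $\gamma/(1+\gamma)$ given $F$.

Finally we control the noise. For fixed $m$, the process

$$\ln\frac{L_t(M)}{L_t(m)}-\sum_{i\le t}D(W_{X_i}\|W_{x_i(m)})$$

is a martingale whose increments have conditional range at most $2\ln(1/\lambda)$. By the maximal Azuma–Hoeffding inequality, it exceeds $\sqrt{8k\ell}\,\ln(1/\lambda)$ at some $t\le\min\{\tau,2\ell\}$ with probability at most $e^{-2k}$. By the union bound, with probability tending to one this happens for no $m$.

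It follows that, with probability bounded away from zero, $M'\ne M$ and

$$\Psi_\tau\le\ln\frac{L(M)}{L(M')}\le(1+\gamma)D_0\ell+\sqrt{8R}\,\ell\ln\frac1\lambda+o(\ell).$$

Compare this with (8) and let $\gamma\to0$. We get

$$\delta D_{\max}\le D_0+\sqrt{8R}\,\ln\frac1\lambda ,$$

which contradicts the hypothesis of (a). Hence $R_f\ge R$. ∎

## Appendix

### A. Channels with $\tilde C\ge C$

**Lemma 3.** *If capacity is achieved with two input letters, then $\tilde C\ge C$. This is the case whenever $|\mathcal X|=2$ or $|\mathcal Y|=2$.*

**Proof:** Call the two letters $0$ and $1$, and put $W_a=(1-a)W_0+aW_1$ for $a\in[0,1]$. Then $Q^*=W_q$ for some $q\in(0,1)$, and $D(W_0\|W_q)=D(W_1\|W_q)=C$. The function

$$j(a)=\sum_y\frac{(W_1(y)-W_0(y))^2}{W_a(y)}$$

is the second derivative of $-H(W_a)$, and it is convex. So $j$ is nonincreasing on $[0,q]$ or nondecreasing on $[q,1]$. After exchanging the letters if necessary, assume the former. Taylor's formula gives

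$$D(W_q\|W_0)-D(W_0\|W_q)=\int_0^q(q-2a)\,j(a)\,da\ \ge\ 0 .$$

Hence $\tilde C\ge D(Q^*\|W_0)\ge C$. When $|\mathcal Y|=2$, two input letters suffice to achieve capacity [19, Sec. 4.5]. ∎
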